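\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ton}[1]{\left(#1\right)}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\RCD}{\mathrm{RCD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A sharp remainder in the estimate on the first eigenvalue of the $p$-Laplacian with Ricci lower bound}
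\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the sharp lower bound for the first nonzero eigenvalue of the $p$-Laplacian, in terms of dimension, Ricci curvature and diameter, by a term proportional to the square of the distance of the manifold from a geodesic segment or circle. The exponent $2$ is optimal. The estimate holds for every $p\in(1,\infty)$, on compact manifolds with possibly empty convex boundary and more generally on $\RCD$ spaces. The proof combines one dimensional localization with a volume comparison obtained from an Alexandrov--Bakelman--Pucci inequality.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $M$ be a compact connected Riemannian manifold of dimension $n$ and diameter $d$, whose boundary is empty or convex. For $1<p<\infty$, the first positive Neumann eigenvalue of $\Delta_pu=\operatorname{div}(\abs{\nabla u}^{p-2}\nabla u)$ is
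\begin{gather}\label{eq_lambda}
 \lambda_{1,p}=\inf\left\{\int\abs{\nabla u}^p\ :\ u\in W^{1,p},\ \ \int\abs u^p=1,\ \ \int u^{(p-1)}=0\right\},
\end{gather}
where $u^{(p-1)}=\abs u^{p-2}u$. The same formula defines $\lambda_{1,p}$ on a metric measure space. If $\Ric\geq(n-1)k$, then $\lambda_{1,p}$ is at least the eigenvalue $\bar\lambda(n,k,d)$ of a one dimensional model. In this paper we prove that the difference $\lambda_{1,p}-\bar\lambda$ controls the square of the width of $M$.

For $p=2$ the bound $\lambda_{1,p}\geq\bar\lambda$ is due to Zhong and Yang \cite{ZY} when $k=0$, and to Kr\"oger \cite{Kro}, Chen and Wang \cite{CW} and Bakry and Qian \cite{BQ} in general. For arbitrary $p$, after Matei's comparison with the sphere \cite{Mat}, it was proved by Valtorta \cite{Val} for $k=0$ and by Naber and Valtorta \cite{NV} for $k<0$. Cavalletti and Mondino \cite{CM2} extended it to essentially non-branching $\mathrm{CD}^*(K,N)$ spaces, for every $K$. When $k=0$, equality forces the space to be a segment or a circle. This was shown for manifolds by Hang and Wang \cite{HW} ($p=2$) and in \cite{Val} (all $p$), and for $\RCD(0,N)$ spaces with $p=2$ by Ketterer, Kitabeppu and Lakzian \cite{KKL}.

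The closest earlier results concern convex domains of $\R^n$. Settling a conjecture of Hang and Wang, Amato, Bucur and Fragal\`a proved that on such a domain, possibly with a power-concave weight,
\begin{gather}\label{eq_ABF}
 \lambda_{1,p}\geq\bar\lambda(n,0,d)+c\,\frac{a_2^2}{d^{p+2}}\, ,
\end{gather}
where $a_2$ is the second semi-axis of the John ellipsoid; see \cite{ABF1} for $p=2$ and \cite{ABF2} for all $p$. Their proof uses Euclidean convex partitions. To our knowledge no analogue of \eqref{eq_ABF} was known under a Ricci lower bound, even for the Laplacian on closed manifolds with $\Ric\geq0$.

Our argument starts from the localization theorem of Klartag \cite{Kla} and Cavalletti and Mondino \cite{CM1}, which decomposes the space into weighted geodesics. Let $d=1$ and let $\epsilon$ bound the deficit $\lambda_{1,p}-\bar\lambda$. The estimates of Section \ref{sec_1d} give two sets of relative volume at least $c\epsilon$ at distance at least $1-C\epsilon$. In Section \ref{sec_loc} we deduce that some ball of radius $r=\sqrt\epsilon$ has relative volume at least $cr$, as it would in dimension one. The tool is the volume comparison of Section \ref{sec_vol}, based on the inequality of Section \ref{sec_abp}. The same comparison carries the volume bound along the interior of a geodesic and, with the finer estimates of Section \ref{sec_end}, up to its endpoints. The blow-up argument of Sections \ref{sec_blow} and \ref{sec_main} then bounds the width.

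Stability has also been studied near the sphere, where the extremal spaces need not be one dimensional; see \cite{CMS}, which also uses localization quantitatively, and \cite{FGS}. In another direction, \cite{RST,Set} replace the pointwise curvature bound with an integral one.

The statement involves the model eigenvalue and a notion of width. Let $c_k$ be the solution of $\ddot c_k+kc_k=0$ with $c_k(0)=1$, $\dot c_k(0)=0$, so that $c_k(t)=\cosh(\sqrt{-k}\,t)$ for $k\leq0$.

\begin{definition}
For $N>1$, $k\in\R$ and $d>0$ with $kd^2<\pi^2$, we denote by $\bar\lambda(N,k,d)$ the smallest $\lambda>0$ for which the problem
\begin{gather*}
 \frac d{dt}\ton{c_k^{N-1}\dot w^{(p-1)}}+\lambda\,c_k^{N-1}w^{(p-1)}=0\, ,\qquad \dot w(\pm d/2)=0
\end{gather*}
has a nonzero solution.
\end{definition}

\begin{definition}
The width of a compact geodesic space $(X,\sd)$ is
\begin{gather*}
 \omega(X)=\inf_\Gamma\ \max_{x\in X}\sd(x,\Gamma)\, ,
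\end{gather*}
where $\Gamma$ ranges over the subsets of $X$ that are isometric, with the restricted distance, to a segment or to a circle with its length metric.
\end{definition}

Our main result is the following.

\begin{theorem}\label{teo_main}
Let $1<p,N<\infty$ and $k\in\R$. Let $X$ be an $\RCD((N-1)k,N)$ space of diameter $d\in(0,\infty)$, with $kd^2<\pi^2$. Then
\begin{gather}\label{eq_main}
 \lambda_{1,p}(X)\geq\bar\lambda(N,k,d)+c\,\frac{\omega(X)^2}{d^{p+2}}\, ,
\end{gather}
where $c>0$ depends only on $p$, $N$ and $kd^2$. In particular this holds, with $N=n$, on every compact connected manifold of dimension $n\geq2$ with $\Ric\geq(n-1)k$, $kd^2<\pi^2$ and possibly empty convex boundary. For each $p,n,k,d$, the exponent $2$ cannot be lowered in this class of manifolds.
\end{theorem}

\begin{corollary}\label{cor_vol}
For a manifold $M$ as in Theorem \ref{teo_main},
\begin{gather*}
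 \lambda_{1,p}(M)\geq\bar\lambda(n,k,d)+\frac{c(p,n,kd^2)}{d^p}\ton{\frac{\Vol(M)}{d^n}}^{\frac2{n-1}},
\end{gather*}
and the exponent $2/(n-1)$ cannot be lowered.
\end{corollary}

By \eqref{eq_main}, a space of diameter $1$ and deficit $\epsilon$ is within Gromov--Hausdorff distance $C\sqrt\epsilon$ of a segment or a circle. In particular $\lambda_{1,p}=\bar\lambda$ is possible only on segments and circles, for all $p$ and all $k$ with $kd^2<\pi^2$. A convex body in $\R^n$ with a $\frac1m$-concave weight is an $\RCD(0,n+m)$ space with $\omega\geq a_2$, so \eqref{eq_main} contains \eqref{eq_ABF}. Unlike the constant in \cite{ABF2}, however, the one in \eqref{eq_main} comes from a compactness argument and is not explicit. The proof of Corollary \ref{cor_vol} does not use that argument.

\begin{remark}
The condition $kd^2<\pi^2$ is empty for $k\leq0$, and the round sphere shows that it is needed for $k>0$. The theorem also fails in the larger class considered in \cite{CM2}. For $q>2$, the rectangle $[0,1]\times[0,\eta]$ with the $\ell^q$ norm is a non-branching $\mathrm{CD}(0,2)$ space with width of order $\eta$. Its diameter is $1+O(\eta^q)$, so testing with functions of the first coordinate shows that its deficit is $O(\eta^q)$.
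\end{remark}

\section{Notation}
By scaling we may take $d=1$. We fix $p$, $N$ and $k<\pi^2$, and set $K=(N-1)k$ and $\bar\lambda=\bar\lambda(N,k,1)$. Unless otherwise stated, $(X,\sd,\mm)$ is an $\RCD(K,N)$ space with full support and
\begin{gather*}
 \operatorname{diam}X=1\, ,\qquad\mm(X)=1\, .
\end{gather*}
The letters $c,C$ denote positive constants that depend only on $p,N,k$ and may change from line to line. Numbered constants are fixed, and a subscript such as $C_\kappa$ indicates a further dependence.

Geodesics are minimizing and have unit speed. We write $\sd_x=\sd(x,\cdot)$ and $V(x,r)=\mm(B(x,r))$. By the Bishop--Gromov inequality, $V(x,2r)\leq CV(x,r)$ and $V(x,r)\geq cr^N$ for $r\leq2$.

For a measure $\mu$ let
\begin{gather*}
 \Var_\mu f=\min_{s\in\R}\int\abs{f-s}^pd\mu\, .
\end{gather*}
The minimum is attained at $s=0$ exactly when $\int f^{(p-1)}d\mu=0$. Thus $\lambda_{1,p}$ is the best constant in $\lambda_{1,p}\Var_\mm f\leq\int\abs{\nabla f}^pd\mm$. We will use the known estimate in the following form.

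\begin{theorem}[{\cite{NV}, \cite[Section 4]{CM2}}]\label{teo_known}
An $\RCD(K,N)$ space of diameter $\ell\in(0,1]$ satisfies $\lambda_{1,p}\geq\bar\lambda(N,k,\ell)$.
\end{theorem}

By a \emph{first eigenfunction} we mean a minimizer $u$ in \eqref{eq_lambda}. It exists and solves $\Delta_pu=-\lambda_{1,p}u^{(p-1)}$ weakly. Our spaces are doubling and support a $(1,1)$-Poincar\'e inequality with uniform constants, so the De Giorgi--Moser theory applies (see \cite[Chapter 8]{BB} and the Appendix of \cite{BV}). Moser's iteration bounds $u$, hence $\Delta_pu$, and the H\"older estimate follows. Precisely, on an $\RCD(K,N)$ probability space with diameter in $[1/2,1]$ and $\lambda_{1,p}\leq\bar\lambda+1$, every first eigenfunction satisfies
\begin{gather}\label{eq_reg}
 \abs u\leq C_0\, ,\qquad\abs{u(x)-u(y)}\leq C_0\,\sd(x,y)^{\vartheta},
\end{gather}
where $C_0,\vartheta>0$ depend only on $p,N,k$.

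\section{Heat flow and ABP inequality}\label{sec_abp}
This section collects the facts we need about the linear Laplacian. For a Lipschitz function $f$ and an open set $\Omega$, we write $\Delta f\leq\Lambda$ on $\Omega$ if
\begin{gather*}
 -\int\langle\nabla f,\nabla\zeta\rangle\,d\mm\leq\int\Lambda\zeta\,d\mm
\end{gather*}
for all Lipschitz $\zeta\geq0$ with compact support in $\Omega$. We have $\abs{\nabla\sd_x}=1$ almost everywhere, and the Laplacian comparison theorem \cite{Gig1} gives
\begin{gather}\label{eq_lap}
 \Delta\sd_x^2\leq C\ \text{ on }X\, ,\qquad\Delta\sd_x\leq C/\sd_x\ \text{ on }X\setminus\{x\}\, .
\end{gather}

Let $P_t$ be the heat semigroup and $H_t$ its kernel. By \cite{JLZ}, for $0<t\leq2$,
\begin{gather}\label{eq_gauss}
 H_t(x,\cdot)\geq\frac{c\,e^{-\sd_x^2/(3t)}}{V(x,\sqrt t)}\, ,\qquad
 H_t(x,\cdot)+\sqrt t\,\abs{\nabla H_t(x,\cdot)}\leq\frac{C\,e^{-\sd_x^2/(5t)}}{V(x,\sqrt t)}\, .
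\end{gather}
By \cite{AGS}, $\operatorname{Lip}(P_tf)\leq e^{-Kt}\operatorname{Lip}(f)$. Moreover, along the heat flow $\mu_t$ of any probability measure $\mu_0$ the entropy relative to $\mm$ is nonincreasing, and
\begin{gather}\label{eq_evi}
 \frac d{dt}\frac12W_2^2(\mu_t,\mu)+\frac K2W_2^2(\mu_t,\mu)+\Ent(\mu_t)\leq\Ent(\mu)
\end{gather}
for every probability measure $\mu$ and almost every $t>0$.

\begin{lemma}\label{lem_local}
Let $f$ be Lipschitz, with $\Delta f\leq\Lambda$ on $B(x,2\kappa)$ for a constant $\Lambda\geq0$. Then for $t\leq1$
\begin{gather*}
 P_tf(x)\leq f(x)+\Lambda t+C_\kappa\operatorname{Lip}(f)\,t^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Let $0\leq\zeta\leq1$ be a $(2/\kappa)$-Lipschitz function with compact support in $B(x,2\kappa)$, equal to $1$ on $B(x,\kappa)$. Writing $H_s=H_s(x,\cdot)$, we have
\begin{gather*}
 \frac d{ds}P_sf(x)=-\int\langle\nabla f,\nabla(\zeta H_s)\rangle\,d\mm-\int\langle\nabla f,\nabla((1-\zeta)H_s)\rangle\,d\mm\, .
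\end{gather*}
The first term is at most $\Lambda$. By \eqref{eq_gauss}, the second is at most $C_\kappa\operatorname{Lip}(f)s^{-(N+1)/2}e^{-\kappa^2/(5s)}\leq C_\kappa\operatorname{Lip}(f)s$. Now integrate in $s$.
\end{proof}

A first consequence is the mean excess estimate of Colding and Naber \cite{CN} (see \cite{MN} for $\RCD$ spaces).

\begin{corollary}\label{cor_exc}
Let $z$ lie on a geodesic from $x$ to $b$, at distance at least $\kappa$ from both, and let $e=\sd_x+\sd_b-\sd(x,b)$. Then for $r\leq1$
\begin{gather*}
 \int_{B(z,r)}e\,d\mm\leq C_\kappa r^2\,V(z,r)\, .
\end{gather*}
\end{corollary}
\begin{proof}
We have $e\geq0$, $e(z)=0$, and $\Delta e\leq C_\kappa$ on $B(z,\kappa/2)$. Hence $P_{r^2}e(z)\leq C_\kappa r^2$. It remains to note that $H_{r^2}(z,\cdot)\geq c/V(z,r)$ on $B(z,r)$.
\end{proof}

The next statement is an Alexandrov--Bakelman--Pucci inequality. On manifolds such inequalities go back to Cabr\'e \cite{Cab}, and versions for $\RCD$ spaces are in \cite{Gig2,MS}. We prove the form we need by the flow interchange method of \cite{MMS}.

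\begin{proposition}[\textsc{ABP inequality}]\label{prop_abp}
Let $f$ be Lipschitz on $X$, with $\Delta f\leq\Lambda$ on an open set $\Omega$ for a constant $\Lambda\geq0$. Let $S\subset\Omega$ and $E\subset X$ be compact. Suppose that for every $y\in E$ the minimum of $f+\frac12\sd_y^2$ over $X$ is attained at a point of $S$. Then
\begin{gather*}
 \mm(E)\leq e^{\Lambda+\abs K/2}\,\mm(S)\, .
\end{gather*}
\end{proposition}
\begin{proof}
Assume $\mm(E)>0$ and let $\mu=\mm|_E/\mm(E)$. Let $T:E\to S$ be a Borel selection of minimum points, and let $\mu_t$ be the heat flow of $\mu_0=T_\#\mu$. By minimality,
\begin{gather*}
 \int f\,d\mu_t+\frac12W_2^2(\mu_t,\mu)\geq\int\min_X\ton{f+\tfrac12\sd_y^2}d\mu(y)\geq\int f\,d\mu_0+\frac12W_2^2(\mu_0,\mu)\, .
\end{gather*}
Integrating \eqref{eq_evi}, and using $W_2\leq1$ and the monotonicity of the entropy, we get
\begin{gather*}
 \frac12W_2^2(\mu_t,\mu)-\frac12W_2^2(\mu_0,\mu)\leq t\ton{\Ent(\mu)-\Ent(\mu_t)+\abs K/2}.
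\end{gather*}
Together these give
\begin{gather*}
 \Ent(\mu_t)\leq-\log\mm(E)+\frac{\abs K}2+\int_S\frac{P_tf-f}t\,d\mu_0\, .
\end{gather*}
By Lemma \ref{lem_local}, the integrand is at most $\Lambda+O(t)$, uniformly on $S$. Let $t\to0$. Since the entropy is lower semicontinuous and $\Ent(\mu_0)\geq-\log\mm(S)$, the claim follows.
\end{proof}

\section{One dimensional estimates}\label{sec_1d}
Here we study weighted intervals whose eigenvalue is close to $\bar\lambda$. It will be essential that the errors are linear in the deficit.

\begin{definition}
A continuous function $h$ on $[0,\ell]$, $0<\ell\leq1$, is an admissible density if it is positive on $(0,\ell)$ and $J=h^{1/(N-1)}$ satisfies $\ddot J+kJ\leq0$ in the sense of distributions.
\end{definition}
The measures $h\,dt$ are exactly those with full support which make $[0,\ell]$ an $\RCD(K,N)$ space. We denote by $\lambda(h)$ the corresponding eigenvalue. By Sturm comparison,
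\begin{gather}\label{eq_dens}
 h(t)\geq c\,(\ell-t)^{N-1}h(s)\qquad\text{for }0\leq s\leq t<\ell\, ,
\end{gather}
and similarly with the orientation reversed. In particular $h\leq C$ if $\ell\geq1/2$ and $\int h=1$.

\begin{lemma}\label{lem_mono}
For $0<\ell\leq1$ we have $\bar\lambda(N,k,\ell)\geq\bar\lambda+c(1-\ell)$.
\end{lemma}
\begin{proof}
Let $\mu=c_k^{N-1}dt$ and $I_\ell=[-\ell/2,\ell/2]$. By Sturm--Liouville theory and symmetry, the model eigenfunction $w$ on $I_\ell$ is odd and monotone. Extend it by constants to $I_1$. The energy does not change, while $\int\abs w^pd\mu$ is multiplied by at least $\mu(I_1)/\mu(I_\ell)$. This ratio is at least $1+c(1-\ell)$, because $c_k>0$ on $I_1$.
\end{proof}

\begin{proposition}\label{prop_1d}
There are $\delta_0>0$ and $t_1\in(0,1/4]$, depending only on $p,N,k$, with the following property. Let $h$ be an admissible probability density on $[0,\ell]$ with $\delta=\lambda(h)-\bar\lambda\leq\delta_0$. Then:
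\begin{enumerate}
 \item[(i)] $1-\ell\leq C\delta$;
 \item[(ii)] $h\geq c$ on $[C\delta,\ell-C\delta]$;
 \item[(iii)] every first eigenfunction $f$ satisfies $\abs{f(0)}\geq c_0$, for a constant $c_0>0$;
 \item[(iv)] there is a Lipschitz function $\tilde h$ on $[0,t_1]$ such that
 \begin{gather*}
  \sup|\tilde h|+\operatorname{Lip}(\tilde h)\leq C\, ,\qquad\int_0^{t_1}|\tilde h-h|\,dt\leq C\delta\, .
 \end{gather*}
\end{enumerate}
\end{proposition}
\begin{proof}
Claim (i) follows from Theorem \ref{teo_known} and Lemma \ref{lem_mono}. We take $\delta_0\leq1$ so small that $\ell\geq3/4$. Let $f$ be a first eigenfunction, so that $\abs f\leq C_0$ by \eqref{eq_reg}.

To prove (ii), let $0<s\leq\ell/2$. The variance of $f$ with respect to $h\,dt$ restricted to $[s,\ell]$ is at least $1-(2C_0)^p\int_0^sh$. The eigenvalue of this restriction is at least $\bar\lambda+cs$. Thus
\begin{gather*}
 (\bar\lambda+cs)\ton{1-C\int_0^sh}\leq\bar\lambda+\delta\, .
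\end{gather*}
With \eqref{eq_dens} this gives $cs\leq\delta+Csh(s)$, so $h(s)\geq c$ for $s\geq C\delta$. The other half of the interval is treated in the same way.

To prove (iii), we write the weak equation as
\begin{gather*}
 h(t)\dot f(t)^{(p-1)}=-\lambda(h)\int_0^tf^{(p-1)}h\, .
\end{gather*}
By \eqref{eq_dens},
\begin{gather}\label{eq_fdot}
 |\dot f(t)|\leq C\ton{\frac t{(\ell-t)^{N-1}}}^{\frac1{p-1}}\max_{[0,t]}\abs f\, .
\end{gather}
Since $\abs f^ph\leq C$ has integral $1$, there is a constant $\eta>0$ such that $\max_{[0,\ell-\eta]}\abs f^p\geq1/2$. Gronwall's lemma and \eqref{eq_fdot} give $\max_{[0,\ell-\eta]}\abs f\leq C\abs{f(0)}$, and (iii) follows.

To prove (iv), we add mass near the endpoint. For $t_1\leq1/4$ to be chosen, let $\tilde J=J$ on $[t_1,\ell]$. On $[0,t_1]$, let $\tilde J$ be the solution of $\ddot y+ky=0$ with the same value and left derivative as $J$ at $t_1$. By Sturm comparison $\tilde J\geq J$. Hence $\tilde h=\tilde J^{N-1}$ is an admissible density and $\tilde h\geq h$. Set $\beta=\int(\tilde h-h)$. Applying \eqref{eq_dens} to $\tilde h$ with $t=\ell/2$, we see that $\tilde h\leq C$ and $\beta\leq C$, independently of $t_1$.

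By \eqref{eq_fdot}, $\abs f\geq c_0/2$ on $[0,t_1]$ if $t_1$ is small. For $\abs s\leq c_0/4$ we then have
\begin{gather*}
 \int\abs{f-s}^p\tilde h\geq1+(c_0/4)^p\beta\, .
\end{gather*}
For $\abs s\geq c_0/4$, strict convexity and $\abs f\leq C_0$ give $\abs{f-s}^p\geq\abs f^p-psf^{(p-1)}+c$, so that
\begin{gather*}
 \int\abs{f-s}^p\tilde h\geq\int\abs{f-s}^ph\geq1+c\, .
\end{gather*}
As $\beta\leq C$, we conclude that $\Var_{\tilde h\,dt}f\geq1+c_1\beta$, with $c_1>0$ independent of $t_1$. Using \eqref{eq_fdot} again, fix $t_1$ so small that also $|\dot f|^p\leq\bar\lambda c_1/2$ on $[0,t_1]$. Since $\lambda(\tilde h)\geq\bar\lambda$,
\begin{gather*}
 \bar\lambda(1+c_1\beta)\leq\int|\dot f|^p\tilde h\leq\bar\lambda+\delta+\tfrac12\bar\lambda c_1\beta\, ,
\end{gather*}
and therefore $\beta\leq C\delta$.

Finally, $0\leq J\leq C$ and $\ddot J\leq C$, so the left derivative of $J$ at $t_1$ is bounded by a constant. Thus $\tilde J$ is $C$-Lipschitz on $[0,t_1]$. By (ii), $\tilde J\geq c$ on $[C\delta,t_1]$, and so $\tilde J\geq c/2$ on $[0,t_1]$ if $\delta_0$ is small. It follows that $\tilde h$ is $C$-Lipschitz there.
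\end{proof}

\section{Volume comparison}\label{sec_vol}
We will use two ways of bounding volumes from below. The first is a standard form of the Bishop--Gromov inequality.

\begin{definition}
For a point $y$ and a compact set $E$, let $E_t$ be the set of points $x$ such that $\sd(y,x)=t\,\sd(y,z)$ and $\sd(x,z)=(1-t)\sd(y,z)$ for some $z\in E$. We define the compact set
\begin{gather*}
 \cC(y,E)=\bigcup_{1/2\leq t\leq3/4}E_t\, .
\end{gather*}
\end{definition}

\begin{lemma}\label{lem_cone}
In any $\RCD(\min\{K,0\},N)$ space, let $E\subset\{D-s\leq\sd_y\leq D\}$ be compact, with $0<D\leq2$ and $s>0$. Then
\begin{gather*}
 \mm(\cC(y,E))\geq c\,\frac Ds\,\mm(E)\, .
\end{gather*}
\end{lemma}
\begin{proof}
The measure contraction property gives $\mm(E_t)\geq c\,\mm(E)$ for $t\geq1/2$. Since $E_t\subset\{t(D-s)\leq\sd_y\leq tD\}$, the sets $E_t$ with $t=\frac12+\frac{is}D$ and $i=0,\dots,\lfloor D/(4s)\rfloor$ are pairwise disjoint.
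\end{proof}

In $X$ this implies the Calabi--Yau estimate
\begin{gather}\label{eq_CY}
 \frac{V(x,r)}r\leq C\,\frac{V(x,R)}R\quad\text{and}\quad V(x,r)\leq Cr\qquad\text{for }0<r\leq R\leq1\, .
\end{gather}
Indeed, for $r\leq R/4$ take $E=\bar B(x,r)$ and $y$ at distance $R/4$ from $x$, so that $\cC(y,E)\subset B(x,R)$. For $r>R/4$ the first inequality is trivial, and the second is the case $R=1$.

The second comparison is our main tool. It says that the set reached from $x$ by geodesics along which a $1$-Lipschitz function grows almost at unit rate cannot be much larger than a small ball around $x$.

\begin{theorem}[\textsc{Volume comparison}]\label{teo_vol}
Let $\Lambda\geq1$, $0<r\leq1$, $\ell\in[1/\Lambda,1]$ and $x\in X$. Let $\varphi$ be $1$-Lipschitz, and suppose that a Lipschitz function $\psi$ satisfies
\begin{gather}\label{eq_barrier}
 \psi\geq\varphi\ \text{ on }X\, ,\qquad\psi(x)\leq\varphi(x)+\Lambda r^2,\qquad\Delta\psi\leq\Lambda\ \text{ on }B(x,r)\, .
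\end{gather}
Then the set
\begin{gather*}
 E=\left\{y\ :\ \abs{\sd(x,y)-\ell}\leq r\, ,\ \ \sd(x,y)\leq\varphi(y)-\varphi(x)+\Lambda r^2\right\}
\end{gather*}
satisfies $\mm(E)\leq C_\Lambda V(x,r)$.
\end{theorem}
\begin{proof}
Let $f=\ell(\psi+10\Lambda\sd_x^2)$. By \eqref{eq_lap}, $\Delta f\leq C\Lambda$ on $B(x,r)$. Fix $y\in E$, and let $x'$ be a minimum point of $\Phi=\ell^{-1}(f+\frac12\sd_y^2)+\frac\ell2$. We can write
\begin{gather*}
 \Phi=\psi+10\Lambda\sd_x^2+\sd_y+\frac{(\sd_y-\ell)^2}{2\ell}\, .
\end{gather*}
Since $\psi+\sd_y\geq\varphi+\sd_y\geq\varphi(y)$, we obtain
\begin{gather*}
 \varphi(y)+10\Lambda\,\sd(x,x')^2\leq\Phi(x')\leq\Phi(x)\leq\varphi(y)+2\Lambda r^2+\tfrac12\Lambda r^2 .
\end{gather*}
Hence $\sd(x,x')\leq r/2$, and Proposition \ref{prop_abp} applies with $S=\bar B(x,r/2)$.
\end{proof}

\begin{corollary}\label{cor_transfer}
Let $z$ lie on a geodesic from $x$ to $b$, at distance at least $\kappa$ from both, and let $r\leq1$. If some Lipschitz function $\psi$ satisfies \eqref{eq_barrier} with $\varphi=-\sd_b$, then $V(z,r)\leq C_{\kappa,\Lambda}V(x,r)$.
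\end{corollary}
\begin{proof}
Here $\sd(x,y)-\varphi(y)+\varphi(x)$ is the function $e(y)$ of Corollary \ref{cor_exc}. It is at most $2C_\kappa r^2$ on a subset of $B(z,r)$ of measure at least $V(z,r)/2$. Apply Theorem \ref{teo_vol} with $\ell=\sd(x,z)$ and a larger $\Lambda$.
\end{proof}

In particular we recover the comparability of balls along the interior of a geodesic, due to Colding and Naber \cite{CN} and, for $\RCD$ spaces, to Deng \cite{Den}.

\begin{corollary}\label{cor_CN}
Let $x$ and $z$ lie on a geodesic, both at distance at least $\kappa$ from its endpoints. Then $V(z,r)\leq C_\kappa V(x,r)$ for $r\leq1$.
\end{corollary}
\begin{proof}
We may assume $r\leq\kappa/2$. Name the endpoints $a,b$ so that $a,x,z,b$ occur in this order. If $\sd(x,z)\geq\kappa/2$, apply Corollary \ref{cor_transfer} with $\psi=\sd_a-\sd(a,b)$. In general, use this case, with $\kappa/2$ in place of $\kappa$, to compare both $x$ and $z$ with the point of the geodesic at distance $\kappa/2$ from $a$.
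\end{proof}

\section{Localization and a ball of large volume}\label{sec_loc}
In this section and the next we assume that
\begin{gather}\label{eq_eps}
 \lambda_{1,p}(X)\leq\bar\lambda+\epsilon\, ,\qquad0<\epsilon\leq\epsilon_0\, ,\qquad r=\sqrt\epsilon\, ,
\end{gather}
where $\epsilon_0=\epsilon_0(p,N,k)$ is small. Let $u$ be a first eigenfunction. We apply the localization theorem to $u^{(p-1)}$, which has zero mean.

\begin{theorem}[{\cite{Kla}, \cite[Theorem 5.1]{CM1}}]
There are a $1$-Lipschitz function $\varphi:X\to[0,1]$, a set $\mathcal T\subset X$ such that $u=0$ almost everywhere outside $\mathcal T$, and a disintegration
\begin{gather*}
 \mm|_{\mathcal T}=\int_Q\mm_q\,d\qq(q)\, ,\qquad\qq(Q)\leq1\, ,
\end{gather*}
with the following properties for almost every $q$. The measure $\mm_q$ is the image of $h_q\,dt$ under a geodesic $\gamma_q:[0,\ell_q]\to X$, where $h_q$ is an admissible probability density, and
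\begin{gather*}
 \varphi(\gamma_q(t))=\varphi(\gamma_q(0))+t\, ,\qquad\int u^{(p-1)}d\mm_q=0\, .
\end{gather*}
\end{theorem}
Here $\varphi$ is the Kantorovich potential of the construction, translated so as to take values in $[0,1]$. Set
\begin{gather*}
 \delta_q=\lambda(h_q)-\bar\lambda\geq0\, ,\qquad\alpha_q=\int\abs u^pd\mm_q=\Var_{\mm_q}u\, ,\qquad Q_0=\{q:\delta_q\leq2\epsilon\}\, .
\end{gather*}
The function $\delta_q$ is measurable, since countably many test functions suffice to compute it. If $\delta_q\leq\delta_0$, Proposition \ref{prop_1d}(i) gives
\begin{gather}\label{eq_ends}
 \varphi(\gamma_q(0))\leq C\delta_q\, ,\qquad\varphi(\gamma_q(\ell_q))\geq1-C\delta_q\, .
\end{gather}
As in \cite{ABF2}, the $L^\infty$ bound on $u$ shows that a definite fraction of the decomposition is almost extremal.

\begin{lemma}\label{lem_needles}
We have $\int_Q\delta_q\alpha_q\,d\qq\leq\epsilon$ and $\qq(Q_0)\geq c$. Moreover, for a constant $C_1$, the sets
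\begin{gather*}
 A^-=\{\varphi\leq C_1\epsilon\}\, ,\qquad A^+=\{\varphi\geq1-C_1\epsilon\}
\end{gather*}
satisfy $\mm(A^\pm)\geq c\epsilon$.
\end{lemma}
\begin{proof}
Choose Lipschitz functions $u_i\to u$ in $L^p$ whose slopes satisfy $\int(\operatorname{lip}u_i)^pd\mm\to\lambda_{1,p}$. The Poincar\'e inequality on each $\gamma_q$ gives
\begin{gather*}
 \int_Q\lambda(h_q)\Var_{\mm_q}u_i\,d\qq\leq\int(\operatorname{lip}u_i)^pd\mm\, .
\end{gather*}
Along a subsequence, $u_i\to u$ in $L^p(\mm_q)$ for almost every $q$. Since $\int_Q\alpha_q\,d\qq=1$, the first claim follows from Fatou's lemma. It implies $\int_{Q_0}\alpha_q\,d\qq\geq1/2$, and $\alpha_q\leq C_0^p$ gives the second claim.

For $q\in Q_0$ we have $h_q\geq c$ on $[C\epsilon,(C+1)\epsilon]$ by Proposition \ref{prop_1d}(ii). By \eqref{eq_ends}, $\gamma_q$ maps this interval into $A^-$ if $C_1$ is large. Thus $\mm(A^-)\geq c\epsilon$, and the same argument applies to $A^+$.
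\end{proof}

\begin{proposition}\label{prop_ball}
There are a geodesic $\sigma:[0,L]\to X$ from a point $a\in A^-$ to a point $b\in A^+$, and a point $z$ on $\sigma$ at distance at least $1/5$ from $a$ and $b$, such that
\begin{gather*}
 L\geq1-2C_1\epsilon\, ,\qquad V(z,r)\geq cr\, .
\end{gather*}
\end{proposition}
\begin{proof}
Let $G(x,y)=\sd(x,y)-\varphi(y)+\varphi(x)$. This function is nonnegative and additive along geodesics. Since the diameter is $1$, all $a\in A^-$ and $b\in A^+$ satisfy
\begin{gather}\label{eq_ab}
 \tfrac9{10}\leq1-2C_1\epsilon\leq\sd(a,b)\leq1\, ,\qquad G(a,b)\leq2C_1\epsilon\, .
\end{gather}
By Lemmas \ref{lem_cone} and \ref{lem_needles}, $\mm(\cC(b,A^-))\geq c$ for every $b\in A^+$. By Fubini's theorem there is a point $z$ such that the compact set
\begin{gather*}
 A'=\{b\in A^+:z\in\cC(b,A^-)\}
\end{gather*}
has measure at least $c\,\mm(A^+)\geq c\epsilon$.

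If $b\in A'$, then $z$ lies on a geodesic from some $a\in A^-$ to $b$, with $\sd(a,z)\geq1/5$ and $\sd(z,b)\geq2/5$. By \eqref{eq_ab}, both $G(a,z)$ and $G(z,b)$ are at most $2C_1\epsilon$. In particular
\begin{gather*}
 A'\subset\{1-\varphi(z)-C_1\epsilon\leq\sd_z\leq1-\varphi(z)+2C_1\epsilon\}\, .
\end{gather*}
A second application of Lemma \ref{lem_cone} shows that $Y=\cC(z,A')$ has measure at least $c$. Every $y\in Y$ satisfies $\sd(z,y)\geq1/5$ and $G(z,y)\leq2C_1r^2$. By the pigeonhole principle, there is $\ell\in[1/5,1]$ such that
\begin{gather*}
 \mm\ton{Y\cap\{\abs{\sd_z-\ell}\leq r\}}\geq cr\, .
\end{gather*}

Now fix one $b\in A'$, with the corresponding point $a$ and geodesic $\sigma$. The function $\psi=\varphi(a)+\sd_a$ satisfies $\psi\geq\varphi$, $\psi(z)-\varphi(z)=G(a,z)\leq2C_1r^2$, and $\Delta\psi\leq C$ on $B(z,r)$. Theorem \ref{teo_vol} gives $cr\leq CV(z,r)$.
\end{proof}

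\begin{proof}[Proof of the inequality in Corollary \ref{cor_vol}]
Let $d=1$ and $\mm=\Vol/\Vol(M)$. Under \eqref{eq_eps}, Proposition \ref{prop_ball} and Bishop's inequality give $cr\Vol(M)\leq\Vol(B(z,r))\leq Cr^n$, that is, $\Vol(M)^{2/(n-1)}\leq C\epsilon$. If the deficit is less than $\epsilon_0$, let $\epsilon$ decrease to it. Otherwise the claim follows from $\Vol(M)\leq C$.
\end{proof}

\section{Fine estimates near the endpoints}\label{sec_end}
Corollary \ref{cor_CN} carries the bound of Proposition \ref{prop_ball} along $\sigma$, but its constant degenerates at the endpoints. Near $a$ we will construct a better function $\psi$ than the distance from $a$.

Let $\sigma,a,b,L$ be as in Proposition \ref{prop_ball}, and set
\begin{gather*}
 \xi=L-\sd_b\, ,\qquad e=\sd_a+\sd_b-L\, ,\qquad R=\max_{x\in X}\sd(x,\sigma)\, .
\end{gather*}
The function $\xi$ is $1$-Lipschitz and $\xi(\sigma(t))=t$. Projecting onto $\sigma$, we find
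\begin{gather}\label{eq_proj}
 e\leq2R\, ,\qquad\sd(x,\sigma(t))\leq\abs{\xi(x)-t}+2R\quad\text{for }x\in X,\ t\in[0,L]\, .
\end{gather}
Since $\varphi(b)-\sd_b\leq\varphi\leq\varphi(a)+\sd_a$, we also have
\begin{gather}\label{eq_phixi}
 -C_1\epsilon\leq\varphi-\xi\leq e+C_1\epsilon\, .
\end{gather}

\begin{proposition}\label{prop_end}
For every $\kappa\in(0,t_1]$ there is $R_\kappa>0$ with the following property. Suppose that $r\leq R\leq R_\kappa$ and that $\abs u\geq\kappa$ on $\{\xi\leq\kappa\}$. Then for every $t\in[5R,\kappa/2]$ there is a point $x$ with $\abs{\xi(x)-t}\leq R$ such that
\begin{gather*}
 V(z',r)\leq C_\kappa V(x,r)
\end{gather*}
whenever $z'$ lies on a geodesic from $x$ to $b$, at distance at least $1/10$ from both.
\end{proposition}
\begin{proof}
In this proof constants may depend on $\kappa$. Recall that $\epsilon\leq R^2$. Taking $R_\kappa$ small, we have $t+6R\leq\kappa$ and $C_1\epsilon\leq R$, and therefore
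\begin{gather}\label{eq_3R}
 \abs{\varphi-\xi}\leq3R\, .
\end{gather}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[t-2R,t+2R]$, supported in $(t-3R,t+3R)$, with $\abs{\chi'}\leq2/R$. Put
\begin{gather*}
 S=\{\abs{\xi-t}\leq3R\}\, ,\qquad S'=\{\abs{\xi-t}\leq R\}\, ,\qquad W=\{1/4\leq\xi\leq3/4\}\, ,
\end{gather*}
and $\xi_q=\xi\circ\gamma_q$.

\paragraph{Step 1.} We claim that
\begin{gather}\label{eq_step1}
 \mm(S)\leq CR\, ,\qquad\mm(S')\geq cR\, ,\qquad\int_We\,d\mm\leq CR^2 .
\end{gather}
The first bound follows from \eqref{eq_proj} and \eqref{eq_CY}. For $q\in Q_0$ we have $h_q\geq c$ on $[C\epsilon,1/2]$. By \eqref{eq_ends} and \eqref{eq_3R}, on this interval the $1$-Lipschitz function $\xi_q$ starts below $t-R$ and ends above $t+R$. So $\mm_q(S')\geq cR$, which gives the second bound. Finally, by \eqref{eq_proj}, $W$ is covered by at most $1/R$ balls of radius $3R$ centered on $\sigma([1/4,3/4])$. By Corollary \ref{cor_exc} and \eqref{eq_CY}, the integral of $e$ over each of them is at most $CR^3$.

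\paragraph{Step 2.} We claim that
\begin{gather}\label{eq_step2}
 \abs{\int\chi'(\xi)\,d\mm}\leq CR\, .
\end{gather}
The integrand is supported in $S$, where $\abs u\geq\kappa$. Hence the integral can be computed by the disintegration. Choose $\delta_1\in(0,\delta_0]$ small, depending on $\kappa$, and let $Q_1=\{\delta_q\leq\delta_1\}$. By Lemma \ref{lem_needles},
\begin{gather*}
 \int_{Q\setminus Q_1}\mm_q(S)\,d\qq\leq\kappa^{-p}\int_{Q\setminus Q_1}\alpha_q\,d\qq\leq C\epsilon\, .
\end{gather*}
So $Q\setminus Q_1$ contributes at most $C\epsilon/R\leq CR$ to \eqref{eq_step2}.

Let $q\in Q_1$. If $\delta_1$ is small, then $\xi_q\leq\kappa$ and $h_q\geq c$ on $[\kappa/4,\kappa/2]$. Thus $\alpha_q\geq c$, and Lemma \ref{lem_needles} yields
\begin{gather}\label{eq_Q1}
 \int_{Q_1}\delta_q\,d\qq\leq C\epsilon\, .
\end{gather}
By \eqref{eq_3R}, $\xi_q(s)\geq t+3R$ for $s\geq t_1$. With $\tilde h_q$ given by Proposition \ref{prop_1d}(iv), we can therefore write
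\begin{gather*}
 \int\chi'(\xi)\,d\mm_q=\int_0^{t_1}\chi'(\xi_q)(h_q-\tilde h_q)+\int_0^{t_1}\chi'(\xi_q)(1-\xi_q')\tilde h_q+\int_0^{t_1}(\chi\circ\xi_q)'\,\tilde h_q\, .
\end{gather*}
Call these terms $I_1,I_2,I_3$. Clearly $\abs{I_1}\leq C\delta_q/R$.

The function $(\varphi-\xi)\circ\gamma_q$ has derivative $1-\xi_q'\geq0$. By \eqref{eq_phixi}, for every $s\in[1/3,1/2]$,
\begin{gather*}
 \int_0^{t_1}(1-\xi_q')\leq\int_0^s(1-\xi_q')\leq e(\gamma_q(s))+2C_1\epsilon\, .
\end{gather*}
For such $s$ we have $\gamma_q(s)\in W$ and $h_q(s)\geq c$. Averaging in $s$, we get
\begin{gather*}
 \abs{I_2}\leq\frac CR\ton{\epsilon+\int_We\,d\mm_q}.
\end{gather*}

Integration by parts gives $I_3=-\chi(\xi_q(0))\tilde h_q(0)-\int_0^{t_1}\chi(\xi_q)\tilde h_q'$. By \eqref{eq_3R}, $\chi(\xi_q)$ vanishes outside an interval of length $12R$. If the boundary term is not zero, then $2R\leq\xi_q(0)\leq C\delta_q+R$ by \eqref{eq_ends} and \eqref{eq_phixi}, so that $1\leq C\delta_q/R$. In either case $\abs{I_3}\leq CR+C\delta_q/R$.

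Integrating the three bounds over $Q_1$, and using \eqref{eq_step1} and \eqref{eq_Q1}, we obtain \eqref{eq_step2}.

\paragraph{Step 3.} By \eqref{eq_lap}, there is a constant $C_2$ such that $\Delta\xi+C_2\mm$ is a nonnegative Radon measure on $\{\xi<1/2\}$. Define the nonnegative measure
\begin{gather*}
 \nu=\chi(\xi)\,(\Delta\xi+C_2\mm)\, .
\end{gather*}
Let $\Theta$ be a primitive of $\chi$, and let $F=C_2\chi(\xi)-\chi'(\xi)$. Since $\abs{\nabla\xi}=1$ almost everywhere, the chain rule gives $\nu=\Delta(\Theta(\xi))+F\mm$ on $X$. By Steps 1 and 2,
\begin{gather*}
 \nu(X)=\int F\,d\mm\leq CR\, .
\end{gather*}
Write $P_s\nu=\int H_s(\cdot,y)\,d\nu(y)$, and set
\begin{gather*}
 g=\int_0^\epsilon P_s\nu\,ds=P_\epsilon(\Theta(\xi))-\Theta(\xi)+\int_0^\epsilon P_sF\,ds\, .
\end{gather*}
The first expression shows that $g\geq0$. The second shows that $g$ is Lipschitz and that $\Delta g=(P_\epsilon\nu)\mm-\nu$. Consequently
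\begin{gather}\label{eq_xig}
 \Delta(\xi+g)\leq P_\epsilon\nu\qquad\text{on }\{\abs{\xi-t}<2R\}\, .
\end{gather}

Now $\int(g/\epsilon+P_{2\epsilon}\nu)\,d\mm=2\nu(X)\leq C\mm(S')$. Hence there is $x\in S'$ with
\begin{gather*}
 g(x)\leq Cr^2,\qquad P_{2\epsilon}\nu(x)\leq C\, .
\end{gather*}
For $x'\in B(x,r)$ we have $\sd_x^2\leq\frac65\sd_{x'}^2+6\epsilon$. By \eqref{eq_gauss} and doubling, $H_\epsilon(x',\cdot)\leq CH_{2\epsilon}(x,\cdot)$, and so $P_\epsilon\nu\leq C$ on $B(x,r)$. This ball is contained in $\{\abs{\xi-t}<2R\}$. By \eqref{eq_xig}, the function $\psi=-\sd_b+g$ satisfies \eqref{eq_barrier} with $\varphi$ replaced by $-\sd_b$ and $\Lambda=C$. Corollary \ref{cor_transfer} concludes the proof.
\end{proof}

\section{One dimensional limits}\label{sec_blow}
It remains to turn volume bounds into distance bounds. Consider a sequence of $\RCD(K,N)$ spaces $X_j$, normalized as before, and a sequence of positive numbers $r_j\to0$. We use the compactness and stability of the $\RCD$ condition under pointed measured Gromov--Hausdorff convergence \cite{GMS}.

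\begin{definition}
A sequence of points $x_j\in X_j$ is heavy if $\liminf_jV(x_j,r_j)/r_j>0$.
\end{definition}
By doubling, a sequence at distance $O(r_j)$ from a heavy sequence is heavy.

\begin{proposition}\label{prop_blow}
Let $x_j$ be heavy, and let $R_j\leq1$ satisfy $R_j/r_j\to\infty$. Then a subsequence of $(X_j,\sd/R_j,x_j)$ converges to a line, a half-line, a segment or a circle.
\end{proposition}
\begin{proof}
By \eqref{eq_CY}, there is $\theta>0$ such that for each $s\in(0,1]$ and all large $j$
\begin{gather*}
 \theta s\leq V(x_j,sR_j)/R_j\leq Cs\, .
\end{gather*}
Thus a subsequence of $(X_j,\sd/R_j,\mm/R_j,x_j)$ converges to an $\RCD(\min\{K,0\},N)$ space $(Z,\sd,\mm_Z,x)$. This space is not a point, and $\mm_Z(\bar B(x,s))\geq\theta s$ for $s\leq1$.

Almost every point of $Z$ is joined to $x$ by a unique geodesic \cite{GRS}. Choose such a point $y$ with $0<\sd(x,y)\leq1$, and call the geodesic $\gamma$. Lemma \ref{lem_cone} gives
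\begin{gather*}
 \mm_Z\ton{\cC(y,\bar B(x,s))}\geq c\,\theta\,\sd(x,y)\qquad\text{for }0<s\leq1\, .
\end{gather*}
As $s\to0$ these compact sets decrease to $\cC(y,\{x\})\subset\gamma$. Hence $\mm_Z(\gamma)>0$.

The measure $\mm_Z$ is locally doubling and has no atoms, and almost every point has a unique tangent cone, which is Euclidean \cite{MN}. Choose a point $x'$ with this property that is interior to $\gamma$ and is a density point of $\gamma$. By doubling, $B(x',s)$ lies within distance $o(s)$ of $\gamma$, so the tangent cone at $x'$ is $\R$. By the theorem of Kitabeppu and Lakzian \cite{KL}, a finite dimensional $\RCD$ space with one such point is isometric to one of the four listed spaces.
\end{proof}

\begin{corollary}\label{cor_neck}
Let $\gamma_j$ be geodesics in $X_j$, let $y_j\in X_j$, and set $\rho_j=\sd(y_j,\gamma_j)$. Let $D_j>0$ be the distance from $y_j$ to the nearer endpoint of $\gamma_j$. Suppose that $\rho_j/D_j\to0$ and that some heavy sequence $x_j$ satisfies $\sd(x_j,y_j)=O(\rho_j)$. Then $\rho_j=O(r_j)$.
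\end{corollary}
\begin{proof}
Otherwise $\rho_j/r_j\to\infty$ along a subsequence, and we apply Proposition \ref{prop_blow} with $R_j=\rho_j$. The limit contains a line, the limit of $\gamma_j$, and a point at distance $1$ from this line. None of the four spaces has this property.
\end{proof}

\section{Sharp estimate}\label{sec_main}
We now prove Theorem \ref{teo_main}, first the inequality and then its sharpness.

\begin{proof}[Proof of \eqref{eq_main}]
Suppose that the inequality fails for some $p,N,k$ and $d=1$. Then there are normalized spaces $X_j$ with
\begin{gather*}
 0\leq\lambda_{1,p}(X_j)-\bar\lambda<\epsilon_j:=\omega(X_j)^2/j\, .
\end{gather*}
Set $r_j=\sqrt{\epsilon_j}$, so that $r_j\to0$ and
\begin{gather}\label{eq_contra}
 \omega(X_j)/r_j\to\infty\, .
\end{gather}
Let $u_j,\sigma_j,a_j,b_j,L_j,z_j$ be the objects of Section \ref{sec_loc}. The sequence $z_j$ is heavy by Proposition \ref{prop_ball}. We pass to subsequences freely. By Proposition \ref{prop_blow} with $R_j=1$, the spaces $X_j$ converge in the measured Gromov--Hausdorff sense to a circle or a segment $X_\infty$ of diameter $1$. We realize the convergence in a common compact metric space.

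\paragraph{Case 1: $X_\infty$ is a circle.}
By the Tietze theorem, a neighborhood of $X_\infty$ retracts onto $X_\infty$. This gives continuous maps $F_j:X_j\to X_\infty$ that move points by $o(1)$. Define the degree of a loop in $X_j$ as that of its image under $F_j$. For large $j$, a geodesic polygon whose vertices approximate eight equally spaced points of $X_\infty$ has degree $\pm1$. By the Arzel\`a--Ascoli theorem there is then a shortest loop $\Gamma_j$ of nonzero degree.

This loop is an isometrically embedded circle. Indeed, a shortcut would split it into two shorter loops, one of which has nonzero degree. Since $F_j(\Gamma_j)=X_\infty$, we have $\max_{X_j}\sd(\cdot,\Gamma_j)\to0$, and the length of $\Gamma_j$ tends to $2$.

Apply Corollary \ref{cor_neck} with $x_j=y_j=z_j$, taking as $\gamma_j$ the arc of $\Gamma_j$ of length $1/2$ centered at a point nearest to $z_j$. We find a heavy sequence on $\Gamma_j$. Any two points of $\Gamma_j$ are joined by at most four steps of length at most $1/4$, and Corollary \ref{cor_CN} applies to each step with $\kappa=1/4$. So every sequence of points of $\Gamma_j$ is heavy.

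Now let $y_j$ be a point farthest from $\Gamma_j$, and let $x_j\in\Gamma_j$ be nearest to $y_j$. Corollary \ref{cor_neck}, applied to the arc of length $1/2$ centered at $x_j$, gives $\omega(X_j)\leq\sd(y_j,\Gamma_j)=O(r_j)$. This contradicts \eqref{eq_contra}.

\paragraph{Case 2: $X_\infty$ is a segment.}
Since $L_j\to1$, we can identify $X_\infty$ with $[0,1]$ so that $a_j\to0$, $b_j\to1$ and $\sigma_j$ converges to the whole segment. Let $y_j$ be a point farthest from $\sigma_j$, and let $R_j=\sd(y_j,\sigma_j)\geq\omega(X_j)$. Then
\begin{gather}\label{eq_Rj}
 R_j\to0\, ,\qquad R_j/r_j\to\infty\, .
\end{gather}
Suppose that $y_j$ converges to an interior point. The points of $\sigma_j$ nearest to $y_j$ are then heavy by Corollary \ref{cor_CN}, and Corollary \ref{cor_neck} contradicts \eqref{eq_Rj}. So $y_j$ converges to an endpoint. Replacing $\varphi$ by $1-\varphi$ and reversing all geodesics if necessary, we may assume that $y_j\to0$.

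We check the hypothesis of Proposition \ref{prop_end}. The limit measure is $h\,dt$, with $h$ an admissible probability density. By \eqref{eq_reg}, the functions $u_j$ converge uniformly to a function $f$ with $\int\abs f^ph=1$ and $\int f^{(p-1)}h=0$. The $p$-energy is lower semicontinuous along convergent sequences of $\RCD(K,N)$ spaces \cite{AH}, so $\int|\dot f|^ph\leq\bar\lambda$. Hence $\lambda(h)=\bar\lambda$ and $f$ is a first eigenfunction. By Proposition \ref{prop_1d}(iii), $f(0)\neq0$. Therefore there is $\kappa\in(0,t_1]$ such that $\abs{u_j}\geq\kappa$ on $\{\xi_j\leq\kappa\}$ for all large $j$, where $\xi_j=L_j-\sd_{b_j}$.

Let $x_j$ be the point given by Proposition \ref{prop_end} for $t=\max\{\xi_j(y_j),5R_j\}$, which tends to $0$. Since $\xi_j(y_j)\geq-R_j$, \eqref{eq_proj} gives
\begin{gather*}
 \sd(x_j,y_j)\leq11R_j\, .
\end{gather*}
Choose geodesics from $x_j$ to $b_j$. They converge to $[0,1]$, while $z_j$ converges to a point of $[1/5,4/5]$. By Corollary \ref{cor_neck}, applied to the heavy sequence $z_j$, they contain points $z_j'$ at distance $O(r_j)$ from $z_j$. So $z_j'$ is heavy, and Proposition \ref{prop_end} shows that $x_j$ is heavy.

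If $\sd(y_j,a_j)/R_j\to\infty$ along a subsequence, Corollary \ref{cor_neck} applied to $\sigma_j$ contradicts \eqref{eq_Rj}. Thus $\sd(y_j,a_j)=O(R_j)$. Let $Z$ be the limit of $(X_j,\sd/R_j,x_j)$ given by Proposition \ref{prop_blow}. The geodesics $\sigma_j$ converge to a ray, every point of $Z$ is within distance $1$ of this ray, and the limit of $y_j$ is at distance exactly $1$ from it. Hence we can identify $Z$ with $[-1,\infty)$, with $y_j\to-1$ and $a_j\to0$.

Geodesics from $y_j$ to $b_j$ converge to the ray $[-1,\infty)$, so they pass within $o(R_j)$ of $a_j$. Therefore
\begin{gather*}
 1\geq\sd(y_j,b_j)\geq\sd(y_j,a_j)+L_j-o(R_j)\geq1+R_j-2C_1\epsilon_j-o(R_j)\, .
\end{gather*}
Since $\epsilon_j=o(R_j)$, this is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{teo_main} and Corollary \ref{cor_vol}]
Let $d=1$, $k<\pi^2$ and $n\geq2$. In the simply connected $n$-dimensional space form of curvature $k$, fix a point $o$ on a totally geodesic hypersurface $\Pi$. In Fermi coordinates $(t,\theta)$ about $\Pi$ the metric is $dt^2+c_k(t)^2g_\Pi$. For small $\eta>0$ let
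\begin{gather*}
 M_\eta=\bar B(o,1/2)\cap\{(t,\theta):\sd(\theta,o)\leq\eta\}\, .
\end{gather*}
In the projective chart centered at $o$, where geodesics are straight lines, this set is the intersection of a ball and a round cylinder. So it is convex, and its diameter is $1$. By the Pythagorean theorem of the space form,
\begin{gather*}
 \{\abs t\leq\tfrac12-C\eta^2,\ \sd(\theta,o)\leq\eta\}\subset M_\eta\subset\{\abs t\leq\tfrac12,\ \sd(\theta,o)\leq\eta\}\, .
\end{gather*}
We round off the edges of $M_\eta$ within distance $\eta^2$, keeping it convex and symmetric in $t$. The boundary becomes smooth, and the diameter and the inclusions are preserved, with a larger $C$.

Let $w$ be the odd model eigenfunction on $[-1/2,1/2]$. By symmetry $w(t)^{(p-1)}$ has zero mean on $M_\eta$, and so
\begin{gather*}
 \lambda_{1,p}(M_\eta)\leq\frac{\int_{\abs t\leq1/2}\abs{\dot w}^pc_k^{n-1}dt}{\int_{\abs t\leq1/2-C\eta^2}\abs w^pc_k^{n-1}dt}\leq\bar\lambda(n,k,1)+C\eta^2 .
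\end{gather*}
On the other hand $\Vol(M_\eta)\geq c\eta^{n-1}$. Since $M_\eta$ is covered by at most $C/\omega$ balls of radius $3\omega$, where $\omega=\omega(M_\eta)$, we also have $\Vol(M_\eta)\leq C\omega^{n-1}$. Thus $\omega(M_\eta)\geq c\eta$. Letting $\eta\to0$, we see that neither exponent can be lowered.
\end{proof}

\end{document}
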